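\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Qco}{Qco}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Dfl}{D_{\mathrm{fl}}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Flat model structures beyond quasi-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

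\begin{abstract}
Gillespie constructed a monoidal flat model structure on complexes
of quasi-coherent sheaves over a quasi-compact semi-separated scheme.
We replace quasi-compactness by a convexity condition. The model
structure exists on every convex scheme, algebraic space or
$\mathbb{Q}$-stack with affine diagonal that is a countable union of
quasi-compact opens. Among such countable unions, convexity and
affine diagonal are also necessary for quasi-separated schemes and
algebraic spaces locally of finite type over a field or $\Z$.
There is no flat model structure on $\mathrm{Bun}_{SL_2}$, nor on a
certain smooth separated scheme. Without countability, its existence
is independent of ZFC already for one smooth convex surface.
\end{abstract}

\maketitle

\section{Introduction}

Quasi-coherent sheaves seldom have projective resolutions, so derived
tensor products are computed with flat ones. Gillespie
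\cite[Theorem 6.7]{Gi} organized these resolutions into a monoidal
model structure on $\Ch(\Qco(X))$, for $X$ a quasi-compact
semi-separated scheme. The geometric input is that every
quasi-coherent sheaf on such a scheme is a quotient of a flat one
\cite{AJL,Mu}. We express this by saying that $X$ has \emph{enough
flats}.

One of the two hypotheses is now understood. Sl\'avik and
\v S\v tov\'\i\v cek \cite{SS} proved that a quasi-compact
quasi-separated scheme with enough flats is semi-separated. For
stacks, Estrada \cite{Es} states the flat model structure for
quasi-compact stacks with affine diagonal. As we recall it, his flat
generator comes from Gross's thesis. The article based on that thesis
records only a torsion-free version \cite[\S1]{Gr}, and Positselski
\cite{Po} keeps enough flats as a hypothesis. We therefore prove the
quasi-compact case that we need, without claiming priority for it.

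All of these existence results assume quasi-compactness. This excludes
toric schemes of infinite fans, the N\'eron model of $\G_m$, and moduli
stacks of bundles. The statement one would like is that semi-separatedness
alone suffices. We show that this is false, and we find the
condition that is missing.

For a quasi-compact open $j\colon W\to X$, form the hull
$\widehat W=\Spec_X(j_*\OO_W)$. By analogy with holomorphic
convexity, call $X$ \emph{convex} if all these hulls are
quasi-compact. Suppose that $X$ is a countable union of
quasi-compact opens. Theorem~\ref{main} says that
\emph{if $X$ is convex and has affine diagonal, then the monoidal flat
model structure exists}. Here $X$ may be any scheme or algebraic space,
or any algebraic stack whose quasi-compact opens have finite
cohomological dimension. No Noetherian hypothesis is needed.
The theorem also has a converse, which extends \cite{SS} to stacks
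and beyond the quasi-compact case. In particular, \emph{if $X$ is a
quasi-separated scheme or algebraic space, locally of finite type over
a field or $\Z$, then the flat model structure exists if and only if
$X$ is semi-separated and convex}.

None of the hypotheses of the existence theorem can be deleted. The
case of countability is the most striking. For the product of a line
with $\aleph_1$ origins and a line with $\aleph_0$ origins, the
existence of the flat model structure is independent of ZFC.

The paper is arranged as follows. Section~\ref{prelim} collects
standard facts. Section~\ref{semiflat} treats quasi-compact stacks and
proves a lifting lemma. It uses the idea of descendability from
Mathew \cite{Ma}, and Hall's observation \cite{Ha} that countable
presentation and finite cohomological dimension together yield
descendability. Section~\ref{convex} is the heart of the paper and
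relates convexity to flat generators. In Section~\ref{model} we feed
the result into Gillespie's theorem on Kaplansky classes.
Section~\ref{other} contains the counterexamples.

\section{Preliminaries}\label{prelim}

Algebraic stacks are as in \cite{St} and are always assumed
quasi-separated. A scheme is semi-separated exactly when its diagonal
is affine. A \emph{chart} of $X$ is a smooth morphism from an affine
scheme. ``Sheaf'' means quasi-coherent sheaf, and a sheaf is flat if
it is flat on all charts. The category $\Qco(X)$ is a Grothendieck
category \cite[Tag 0781]{St}, so $X$ has enough flats if and only if
$\Qco(X)$ has a flat generator. We write $D(X)$ for the derived
category of $\Qco(X)$ and index complexes cohomologically.

We call $X$ \emph{countably quasi-compact} if it is a countable union
of quasi-compact opens. A quasi-compact $X$ has \emph{finite
cohomological dimension} if there is a $d$ with $H^i(X,M)=0$ for all
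$i>d$ and all sheaves $M$. This holds for schemes, algebraic spaces,
tame stacks, and $\mathbb{Q}$-stacks with affine stabilizers
\cite[Theorem 2.1]{HR}.

On a quasi-compact $X$, every sheaf is a filtered colimit of finitely
presented sheaves, and $\Hom(N,-)$ commutes with filtered colimits
when $N$ is finitely presented \cite[Corollary B]{Ry}.

\begin{lemma}\label{basic}
Let $h\colon Y\to X$ be quasi-compact and representable.
\begin{enumerate}
\item If $F$ is flat on $X$, then $F\otimes h_*\OO_Y\cong h_*h^*F$.
\item If $h$ is affine or an open immersion and $X$ has enough flats,
then so does $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), pass to a chart and write $F$ as a filtered colimit of
finite free modules; compare \cite[Lemma 2.1]{SS}. For (2), the map
$h^*h_*M\to M$ is surjective, and $h^*$ preserves flat sheaves and
surjections.
\end{proof}

\begin{lemma}\label{countable}
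Let $p\colon U\to X$ be a surjective chart. If $p^*Z$ is a countably
presented module, then $Z$ is the colimit of a sequence of finitely
presented sheaves.
\end{lemma}

\begin{proof}
Write $Z=\colim N_i$ as a directed colimit of finitely presented
sheaves, and $p^*Z=\colim L_k$ as the colimit of a sequence of
finitely presented modules. Finite presentation lets us interleave
the two systems by maps
$L_{k_1}\to p^*N_{i_1}\to L_{k_2}\to p^*N_{i_2}\to\cdots$
compatible with the transition maps. Then $\colim_m N_{i_m}\to Z$
becomes an isomorphism on $U$, so it is one.
\end{proof}

Suppose that $X$ is quasi-compact with affine diagonal, and let
$p\colon U\to X$ be a surjective chart. Then $p$ is affine. Put
$A=p_*\OO_U$ and $B=A/\OO_X$. An $A$-module is the direct image of a
sheaf on $U$, so it has no higher cohomology. The unit $\OO_X\to A$
splits on $U$. Hence $A$ and $B$ are flat, and both are countably
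presented on $U$. Splicing the sequences
$0\to B^{\otimes i}\to A\otimes B^{\otimes i}\to B^{\otimes(i+1)}\to0$
gives the \emph{Amitsur complex}
\[
C=(A\to A\otimes B\to A\otimes B^{\otimes2}\to\cdots).
\]
The map $\OO_X\to C$ is a homotopy equivalence after pullback to $U$.
Tensor products of complexes are totalized with direct sums.

\section{Semi-flat complexes}\label{semiflat}

A complex is \emph{semi-flat} if its terms are flat and its pullback
to each chart is K-flat. The condition can be checked on a covering
family of charts. It is preserved by cones, direct sums, arbitrary
pullbacks, and direct images along flat affine morphisms.

\subsection{Descent of flat generators}

\begin{lemma}\label{cycles}
If $P$ is semi-flat and $H^i(P)=0$ for $i>0$, then $Z^0P$ is flat.
Consequently an acyclic semi-flat complex stays acyclic under any
pullback, and under $\sHom(N,-)$ for $N$ finitely presented.
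\end{lemma}

\begin{proof}
We may work over a ring. For a module $T$, the complex
$P\otimes T\simeq P\otimes^{L}T$ has no cohomology in positive
degrees. Let $K$ be the cokernel of $P^1\to P^2$. The sequence
\[
0\to Z^0P\to P^0\to P^1\to P^2\to K\to0
\]
is exact, so $\Tor_1(K,T)=H^1(P\otimes T)=0$. Thus $K$ is flat, and
so is $Z^0P$. An acyclic semi-flat complex therefore has flat cycles
in all degrees. It is then pure exact, which gives the last assertion.
\end{proof}

Let $\Dfl(X)$ be the Verdier quotient of the homotopy category of
semi-flat complexes by the acyclic ones, formed in a larger universe
if necessary. It has direct sums, so idempotents split in it
\cite[Lemma 1.5 and Proposition 3.2]{BN}. By Lemma~\ref{cycles},
every morphism of stacks induces a pullback functor on $\Dfl$. Let
\[
\lambda\colon\Dfl(X)\to D(X)
\]
be the natural functor. If $X$ has enough flats, Spaltenstein's
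construction \cite{Sp} gives every complex a quasi-isomorphism from a
filtered colimit of bounded above complexes of flat sheaves. Such a
colimit is semi-flat, so in this case $\lambda$ is an equivalence.

\begin{lemma}\label{descent}
Let $f_\alpha\colon Y_\alpha\to X$ be flat affine morphisms such that
each $Y_\alpha$ has enough flats. If a sheaf $M$ lies in the thick
subcategory of $D(X)$ generated by the $f_{\alpha*}D(Y_\alpha)$, then
$M$ is a quotient of a flat sheaf.
\end{lemma}

\begin{proof}
Let $\mathcal T\subseteq\Dfl(X)$ consist of those $Q$ for which
$\Hom(P,Q)\to\Hom(\lambda P,\lambda Q)$ is bijective for all $P$.
This is a thick subcategory on which $\lambda$ is fully faithful.
Since idempotents split in $\mathcal T$, its essential image is thick
in $D(X)$.

The functors $f_\alpha^*$ and $f_{\alpha*}$ are exact and preserve
semi-flat complexes, so they are adjoint both on $\Dfl$ and on $D$.
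As $\lambda$ is an equivalence for $Y_\alpha$, it follows that
$f_{\alpha*}\Dfl(Y_\alpha)\subseteq\mathcal T$ and that
$\lambda(\mathcal T)$ contains $f_{\alpha*}D(Y_\alpha)$. Thus
$M\cong P$ in $D(X)$ for some semi-flat $P$. By Lemma~\ref{cycles},
$Z^0P$ is flat, and it surjects onto $H^0(P)\cong M$.
\end{proof}

\begin{proposition}\label{qc}
A quasi-compact stack $X$ with affine diagonal and finite
cohomological dimension has enough flats.
\end{proposition}

\begin{proof}
It suffices to cover a finitely presented sheaf $M$. Let $d$ bound the
cohomological dimension, and put $E=C\otimes M$. For $N$ finitely
presented, $\sHom(N,E)$ is a resolution of $\sHom(N,M)$ by
$A$-modules. Hence
\[
H^i\Hom^\bullet(N,E)=H^i(X,\sHom(N,M))=0\qquad(i>d).
\]
Let $n=d+2$ and $Z=Z^nE=B^{\otimes n}\otimes M$. By
Lemma~\ref{countable}, $Z$ is the colimit of a sequence of finitely
presented sheaves $N_m$. So $Z$ receives a quasi-isomorphism from the
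telescope $T=\operatorname{cone}(\bigoplus N_m\to\bigoplus N_m)$.
In the exact sequence
\[
\prod_m H^{n-1}\Hom^\bullet(N_m,E)\to H^n\Hom^\bullet(T,E)
\to\prod_m H^n\Hom^\bullet(N_m,E)
\]
the outer terms vanish. Therefore the inclusion $Z[-n]\to E$ is zero
in $D(X)$.

The quotient of $\tau^{\le n}E\simeq M$ by $Z[-n]$ is the complex
$E^0\to\cdots\to E^{n-1}$. It follows that $M$ is a direct summand of
this complex in $D(X)$. Its terms are direct images from the affine
scheme $U$, so Lemma~\ref{descent} applies.
\end{proof}

\subsection{A lifting lemma}

\begin{lemma}\label{lift}
Let $X$ be as in Proposition~\ref{qc}, and let $P$ be a semi-flat
complex each of whose terms admits an $A$-module structure. Let
$u\colon N\to F$ be a map from a finitely presented sheaf to a flat
sheaf, and let $\varphi\colon F\to P$ be a morphism of $\Dfl(X)$.
Then $\lambda(\varphi)u$ is represented by a chain map $N\to P$.
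\end{lemma}

\begin{proof}
Write $\varphi=s^{-1}g$, where $g\colon F\to P'$ is a chain map and
$s\colon P\to P'$ is a quasi-isomorphism of semi-flat complexes. The
map $P'\to C\otimes P'$ is a homotopy equivalence on $U$. So we may
replace $P'$ by $C\otimes P'$ and assume that its terms are
$A$-modules.

The cone $Q$ of $s$ is acyclic and semi-flat, and its terms are
$A$-modules. By Lemma~\ref{cycles}, $\sHom(N,Q)$ is an acyclic
complex, and its terms have no higher cohomology. Its cycle sheaves
$Z^i$ therefore satisfy $H^1(X,Z^i)\cong H^{d+1}(X,Z^{i-d})=0$, where
$d$ bounds the cohomological dimension. Thus $\Hom^\bullet(N,Q)$ is
acyclic, and $gu$ is homotopic to $sv$ for a chain map $v\colon N\to P$.
\end{proof}

\section{Convex stacks}\label{convex}

\begin{definition}
The \emph{hull} of a quasi-compact open $j\colon W\to X$ is
$\widehat W=\Spec_X(j_*\OO_W)$. We call $X$ \emph{convex} if
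$\widehat W$ is quasi-compact for every such $W$.
\end{definition}

The map $\widehat W\to X$ is affine and is an isomorphism over $W$.
So $\widehat W$ is quasi-compact exactly when this map factors through
a quasi-compact open of $X$. It is enough to test a cofinal family of
opens $W$. There are two large classes of examples.

First, $\widehat W$ lies over the closure of $W$. Hence $X$ is convex
if it has a locally finite cover by quasi-compact opens, and in
particular if it is quasi-compact.

Second, $\widehat W=W$ when $j$ is affine. Hence a directed union of
quasi-compact opens with affine inclusions into $X$ is convex. This
covers the N\'eron model of $\G_m$ over a discrete valuation ring,
where one removes all but finitely many components of the special
fibre. It also covers the toric scheme of any simplicial fan, where
one keeps the cones spanned by rays from a finite set.

\subsection{Convexity gives enough flats}

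We build a flat sheaf as a colimit of finitely presented sheaves that
are defined on larger and larger opens.

\begin{theorem}\label{sufficient}
Let $X$ be a countably quasi-compact convex stack with affine
diagonal. If every quasi-compact open of $X$ has finite cohomological
dimension, then $X$ has enough flats.
\end{theorem}

\begin{proof}
Write $X$ as the union of quasi-compact opens
$X_1\subseteq X_2\subseteq\cdots$ such that $\widehat{X_n}$ lies over
$X_{n+1}$. Each $X_n$ has enough flats by Proposition~\ref{qc}. Fix a
sheaf $M$ on $X$. A \emph{datum of level $n$} is a diagram
\[
N_n\to F_n\to M|_{X_{n+1}}
\]
of sheaves on $X_{n+1}$, with $N_n$ finitely presented and $F_n$ flat.

\emph{Step 1: Given a datum of level $n$, there are a datum of level
$n+1$ and a map $v_n\colon N_n|_{X_n}\to N_{n+1}|_{X_n}$ over $M$
which factors through a finite free module on a surjective chart of
$X_n$.}

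Choose a surjective chart $U\to X_{n+2}$, with algebra $A$ and Amitsur
complex $C$. Choose a flat resolution $G\to M|_{X_{n+2}}$, and put
$P=C\otimes G$. This is a semi-flat complex whose terms are
$A$-modules, and $M\leftarrow G\to P$ identifies $P$ with $M$ in
$D(X_{n+2})$. Set $F_{n+1}=Z^0P$. It is flat by Lemma~\ref{cycles},
and it maps to $H^0(P)=M|_{X_{n+2}}$.

Since $\lambda$ is an equivalence for $X_{n+1}$, the map
$F_n\to M|_{X_{n+1}}$ comes from a morphism
$\varphi\colon F_n\to P|_{X_{n+1}}$ of $\Dfl(X_{n+1})$. Let
$H=\widehat{X_n}$, and let $h\colon H\to X_{n+1}$ be the structure map.
The stack $H$ is affine over $X$, hence over $X_{n+2}$. So it is
quasi-compact, with affine diagonal and finite cohomological
dimension. Moreover $U\times_{X_{n+2}}H$ is an \emph{affine} scheme.
It is thus a surjective chart of $H$, and the terms of $h^*P$ are
modules over its algebra.

Lemma~\ref{lift} now applies on $H$ to $h^*N_n\to h^*F_n$ and
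$h^*\varphi$. It represents their composite by a chain map
$h^*N_n\to h^*P$. Restrict this map to the open $X_n\subseteq H$. We
get a map
\[
v\colon N_n|_{X_n}\to F_{n+1}|_{X_n},
\]
and taking $H^0$ shows that it is a map over $M$.

Write $F_{n+1}=\colim L_i$ with $L_i$ finitely presented on $X_{n+2}$.
Then $v$ factors through some $L_i|_{X_n}$. On a surjective chart of
$X_n$, the map $v$ factors through a finite free module, because its
target is flat. After increasing $i$, the map to $L_i$ does too. Take
$N_{n+1}=L_i$.

\emph{Step 2: Passing to the limit.} Start with any datum of level $m$
and iterate Step 1. For $r\ge m$ define
\[
F|_{X_r}=\colim_{n\ge r}N_n|_{X_r}.
\]
These sheaves are compatible with restriction, so they glue to a sheaf
$F$ on $X$ with a map to $M$. Smooth-locally on $X_r$, each transition
map factors through a finite free module. Hence each one induces zero
on $\Tor_1$, and $F$ is flat. Over $X_m$, the image of $F\to M$
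contains the image of $N_m$.

Since $X_{m+1}$ has enough flats, the images of the sheaves $N_m$ in
all data of level $m$ generate $M|_{X_{m+1}}$. The direct sum of the
resulting sheaves $F$, over all $m$ and a sufficient set of data,
therefore surjects onto $M$.
\end{proof}

\subsection{Enough flats gives an affine diagonal}

For schemes the next result is due to Sl\'avik and
\v S\v tov\'\i\v cek \cite{SS}. Our proof uses a theorem of Gross
\cite[Theorem 1.1, case $n=0$]{Gr}: a quasi-compact stack with affine
stabilizers on which every sheaf is globally generated is a
quasi-affine scheme.

\begin{proposition}\label{diagonal}
A stack $X$ with affine stabilizers and enough flats has affine
diagonal.
\end{proposition}

\begin{proof}
By Lemma~\ref{basic}(2) we may assume that $X$ is quasi-compact. Let
$p\colon U\to X$ be a surjective chart, and factor it through
$q\colon U\to H=\Spec_X(p_*\OO_U)$. Then $H$ has affine stabilizers and
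enough flats, and $q_*\OO_U=\OO_H$. In particular there is a canonical
map $\pi\colon H\to\Spec\Gamma(H,\OO_H)=U$ with $\pi q=1$.

Let $F$ be flat on $H$. The flat sheaves $F$ and $\pi^*q^*F$ have the
same pullback along $q$, so they are isomorphic by
Lemma~\ref{basic}(1). Thus $F$ is globally generated, and hence so is
every sheaf on $H$. By Gross's theorem $\pi$ is an open immersion. It
has a section, so it is an isomorphism. Therefore $p$ is affine. It
follows that $U\times_XU$ is affine, and so is the diagonal.
\end{proof}

\subsection{Enough flats gives convexity}

In this subsection $X$ is locally Noetherian and countably
quasi-compact, has affine diagonal, and has enough flats. Write it as
an increasing union of quasi-compact opens $j_i\colon X_i\to X$. Let
$\bb_i$ be the ideal of the reduced complement of $X_i$, and put
$S_i=j_{i*}\OO_{X_i}$.

\begin{lemma}\label{divisible}
For each $i$ there are an $a>i$ and a subsheaf $I\subseteq S_i$ with
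$I|_{X_i}=\OO_{X_i}$ and $I\subseteq\bb_a^nS_i$ for all $n$.
\end{lemma}

\begin{proof}
Let $A$ be the algebra of a surjective chart of $X_i$. By
Lemma~\ref{countable}, it is the union of an increasing sequence of
coherent subsheaves $A_a\supseteq\OO_{X_i}$, which we index by $a>i$.
Let $\varepsilon_a\colon\sHom(A_a,\OO_{X_i})\to\OO_{X_i}$ be evaluation
at $1$. It is surjective because the unit of $A$ splits on the chart.

Given any surjection $E\to\OO_{X_i}$, some $\varepsilon_a$ factors
through it. Indeed, the chart is affine, so $1\in\Gamma(X_i,A)$ lifts
to a section of $A\otimes E$. This lift comes from a section of
$A_a\otimes E$ for some $a$. Contraction with that section is the
required map $\sHom(A_a,\OO_{X_i})\to E$.

Let $I_a\subseteq S_i$ be the image of $j_{i*}\varepsilon_a$. It
restricts to $\OO_{X_i}$. If the lemma fails, then for each $a$ there
is an $n(a)$ with $I_a\not\subseteq\bb_a^{n(a)}S_i$. Put
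\[
M=\bigcap_{a>i}\bb_a^{n(a)}.
\]
On each $X_m$ this is a finite intersection, so $M$ is a coherent
ideal. It is the unit ideal on $X_i$. Choose a surjection $F\to M$
with $F$ flat. Some $\varepsilon_a$ factors through $F|_{X_i}$, so
$I_a$ lies in the image of $j_{i*}j_i^*F\to S_i$. By
Lemma~\ref{basic}(1) this image is $MS_i\subseteq\bb_a^{n(a)}S_i$, a
contradiction.
\end{proof}

We need a mild bound on dimensions.
\begin{itemize}
\item[(D)] $X$ is covered by Noetherian charts $V_\alpha$ such that,
for each quasi-compact open $W$, the irreducible components of the
$V_\alpha$ that meet the preimage of $W$ have bounded dimension.
\end{itemize}
Every locally Noetherian scheme of finite dimension satisfies (D). So
does every algebraic space or Deligne--Mumford stack locally of finite
type over a field or $\Z$. For these, use \'etale charts; a component
that meets $W$ then has dimension at most $\dim W$.

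\begin{theorem}\label{necessary}
If $X$ is regular or satisfies \textup{(D)}, then $X$ is convex.
\end{theorem}

\begin{proof}
Fix $i$ and put $W=X_i$. For a chart $V$, let $W_V\subseteq V$ be the
preimage of $W$. Then $\widehat W\times_XV=\Spec S$ with
$S=\Gamma(W_V,\OO)$. Let $\mathfrak p$ be a prime of $S$, lying over
$v\in V$. We must show that $v$ lies over some $X_m$, with $m$
independent of $V$ and $\mathfrak p$.

Suppose first that $X$ is regular, and take $a$ and $I$ from
Lemma~\ref{divisible}. The ring $R=\OO_{V,v}$ is factorial. Its generic
point lies in $W_V$, since $S_v\ne0$. Hence $S_v=R[1/f]$, where $f$
defines the divisorial part of the complement of $W_V$. As
$\mathfrak p$ lies over $v$, the element $f$ is a unit, and $S_v=R$.
If $v$ did not lie over $X_a$, Krull's intersection theorem would give
$I_v=0$. But $I$ is the unit ideal at the generic point. So $m=a$ works.

Now assume (D), use only the charts $V_\alpha$, and let $d$ be the
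bound for $W$. Applying Lemma~\ref{divisible} repeatedly gives indices
$i=i_0<i_1<\cdots<i_d$ and subsheaves $I_k\subseteq S_{i_k}$, for
$k<d$, contained in $\bb_{i_{k+1}}^nS_{i_k}$ for all $n$. The quotient
$S_{i_k}/I_k$ vanishes on $X_{i_k}$. So on $V$ the class of $1$ in it is
killed by some power $\bb_{i_k}^c$. Restricting to $W_V$ gives
\begin{equation}\label{chain}
\bb_{i_k}^{c}S\subseteq\bb_{i_{k+1}}^{n}S
\qquad\text{for all $n$ and all $k<d$.}
\end{equation}

Choose a minimal prime $\mathfrak q\subseteq\mathfrak p$ of $S$. The
map $W_V\to\Spec S$ is a quasi-compact dominant open immersion. Thus
$\mathfrak q$ is a generic point $\eta$ of $W_V$. Choose a valuation
$\nu$ of $\kappa(\eta)$ whose ring dominates
$(S/\mathfrak q)_{\mathfrak p}$. It also dominates the local ring at
$v$ of the component $\overline{\{\eta\}}\subseteq V$. This is a
Noetherian local domain of dimension at most $d$, with fraction field
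$\kappa(\eta)$. By Abhyankar's inequality \cite[Theorem 1]{Ab}, the
value group of $\nu$ has rational rank at most $d$.

Suppose that $v$ does not lie over $X_{i_d}$. Let $\gamma_k$ be the
least value of $\nu$ on $\bb_{i_k}(V)$, for $0\le k\le d$. It is finite
because $\eta\in W_V$, and positive because $v$ does not lie over
$X_{i_k}$. By \eqref{chain}, $c\gamma_k\ge n\gamma_{k+1}$ for all $n$.
Hence $\gamma_0,\dots,\gamma_d$ are linearly independent over
$\mathbb{Q}$, a contradiction. So $m=i_d$ works.
\end{proof}

\section{The flat model structure}\label{model}

A sheaf $K$ is \emph{cotorsion} if $\Ext^1(F,K)=0$ for all flat $F$.
The \emph{flat model structure} on $\Ch(\Qco(X))$ is specified as in
\cite{Gi}. Its weak equivalences are the quasi-isomorphisms, its
cofibrations are the monomorphisms with dg-flat cokernel, and its
fibrations are the epimorphisms with dg-cotorsion kernel.

\subsection{Flat sheaves form a Kaplansky class}

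We use the following result
\cite[Corollary 3.8, Proposition 4.8, Theorems 4.12 and 5.1]{Gi}.
Let $\mathcal F$ be a class of objects in a locally
$\kappa$-presentable, closed symmetric monoidal Grothendieck category.
Assume that:
\begin{enumerate}
\item[(i)] $\mathcal F$ is $\kappa$-Kaplansky: every $\kappa$-generated
subobject of a nonzero $F\in\mathcal F$ lies in a nonzero
$\kappa$-presentable $S\subseteq F$ with $S,F/S\in\mathcal F$;
\item[(ii)] $\mathcal F$ contains a $\kappa$-presentable generator and
is closed under transfinite extensions and retracts;
\item[(iii)] $\Ext^n(\mathcal F,\mathcal F^\perp)=0$ for all $n>0$;
\item[(iv)] $\mathcal F$ consists of flat objects, contains the unit,
and is closed under $\otimes$.
\end{enumerate}
Then $\mathcal F$ induces a cofibrantly generated monoidal model
structure on complexes, of the shape just described. The verification
of these conditions is standard; compare \cite[\S6]{Gi} and \cite{Es}.

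\begin{proposition}\label{kaplansky}
The flat model structure exists if and only if $X$ has enough flats.
It is then cofibrantly generated and monoidal.
\end{proposition}

\begin{proof}
If it exists, a cofibrant replacement of a sheaf $M$ is an epimorphism
onto $M$ from a complex of flat sheaves. So $X$ has enough flats.

Conversely, let $G$ be a flat generator and $\{V_\alpha\}$ a covering
set of charts. Choose an infinite cardinal $\mu$ that bounds the number
of charts and the cardinalities of all $\OO(V_\alpha)$ and
$G(V_\alpha)$, and such that $G$ is $\kappa$-presentable for
$\kappa=\mu^+$. Then $\Qco(X)$ is locally $\kappa$-presentable. Call a
sheaf \emph{small} if it has at most $\mu$ sections on each $V_\alpha$.
Any $\mu$ sections of a sheaf lie in the image of a map from
$G^{(\mu)}$, hence in a small subsheaf. So $\kappa$-generated sheaves
are small. A small sheaf is the cokernel of a map
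$G^{(\mu)}\to G^{(\mu)}$, so it is $\kappa$-presentable.

Let $F$ be flat. Any $\mu$ elements of $F(V_\alpha)$ lie in a pure
submodule of cardinality at most $\mu$. Start with a nonzero small
subsheaf, and alternately enlarge it to pure submodules on the charts
and to a small subsheaf. After countably many steps the union is a
small subsheaf $S$ that is pure on every $V_\alpha$. Then $S$ and $F/S$
are flat, which proves (i).

Conditions (ii) and (iv) are clear. For (iii), let $K$ be cotorsion and
$n\ge2$. A class in $\Ext^n(F,K)$ is killed by an epimorphism
$F'\to F$, and we may take $F'$ flat. The kernel $F''$ is flat, and the
class comes from $\Ext^{n-1}(F'',K)$. This group vanishes by induction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $X$ be a countably quasi-compact, quasi-separated algebraic stack
with affine stabilizers, whose quasi-compact opens have finite
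cohomological dimension. Consider the following conditions.
\begin{enumerate}
\item $X$ has affine diagonal and is convex.
\item $X$ has enough flats.
\item The flat model structure on $\Ch(\Qco(X))$ exists, and it is
cofibrantly generated and monoidal.
\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$, and $(2)$ implies that $X$
has affine diagonal. If $X$ is quasi-compact, or is locally Noetherian
and regular, or satisfies \textup{(D)}, then all three conditions are
equivalent. The hypothesis on cohomological dimension is used only for
$(1)\Rightarrow(2)$.
\end{theorem}

\begin{proof}
Theorem~\ref{sufficient} gives $(1)\Rightarrow(2)$, and
Proposition~\ref{kaplansky} gives $(2)\Leftrightarrow(3)$. The
remaining assertions are Proposition~\ref{diagonal} and
Theorem~\ref{necessary}, since quasi-compact stacks are convex.
\end{proof}

\begin{corollary}
Let $X$ be a countably quasi-compact, quasi-separated scheme or
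algebraic space. If $X$ is semi-separated and convex, then
$\Ch(\Qco(X))$ has the monoidal flat model structure. The converse
holds if $X$ is locally of finite type over a field or $\Z$.
\end{corollary}

Two points are not settled here. We have not proved that convexity is
necessary for singular or non-Noetherian $X$ outside (D). We also have
no exact criterion for stacks whose quasi-compact opens have infinite
cohomological dimension. Proposition~\ref{charp} shows that for these,
condition (1) is not sufficient. Its example is not quasi-compact, and
it does not bear on the statement in \cite{Es}.

\section{Other applications}\label{other}

We now remove the hypotheses of Theorem~\ref{sufficient} one at a time.
By Proposition~\ref{kaplansky}, failure to have enough flats is the
same as failure of the flat model structure.

\subsection{Convexity}

The obstruction is easiest to see in an open subscheme of an affine
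scheme.

\begin{example}
Let $\Lambda$ be the ring of eventually constant sequences in a field,
so that $\Spec\Lambda=\N\cup\{\infty\}$. Let $X$ be $\Spec\Lambda[x,y]$
minus the origin over $\infty$. It is the union of $W=D(x)\cup D(y)$
and the planes $\mathbb A^2_n$ over $n\in\N$. Let $M$ be the ideal
that is $\OO$ on $W$ and $(x,y)^n$ on $\mathbb A^2_n$.

Suppose that $F\to M$ is a surjection with $F$ flat, and lift $1$ to
$s\in F(D(x))$. Some $x^as$ extends to $W$. By Lemma~\ref{basic}(1) it
then extends across the origin of every $\mathbb A^2_n$. Hence
$x^a\in(x,y)^n$ for all $n$, which is absurd.
\end{example}

If $X$ is regular and a quasi-compact open $W$ has complement of
codimension at least two, then $\widehat W=X$. So
Theorem~\ref{necessary} gives the following.

\begin{corollary}\label{big}
Let $X$ be a regular, countably quasi-compact stack with affine
diagonal that is not quasi-compact. If some quasi-compact open has
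complement of codimension at least two, then $X$ does not have enough
flats.
\end{corollary}

\begin{example}
Consider $\mathrm{Bun}_{SL_2}$ for a smooth projective connected curve
of genus $g$ over an algebraically closed field of any characteristic.
It is smooth, has affine diagonal, and is countably quasi-compact but
not quasi-compact. The bundles whose maximal line subbundle has degree
$n>0$ form a stratum of codimension $2n+g-1$. The complement of the
strata with $n\ge2$ is a quasi-compact open. By Corollary~\ref{big},
there is no flat model structure on $\mathrm{Bun}_{SL_2}$.
\end{example}

\begin{example}
Here is a smooth separated scheme with the same defect. Oguiso
\cite[Theorem 1.2 and \S6]{Og} gives a complex Calabi--Yau threefold
$Y$ with $\operatorname{Pic}Y=\Z^2$, finite automorphism group, and
infinite birational automorphism group. Birational automorphisms of $Y$
are isomorphisms in codimension one. They carry the ample cone to
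infinitely many disjoint cones inside the strictly convex effective
cone. We may therefore choose copies $Y_0,Y_1,\dots$ of $Y$, identified
in codimension one, whose ample cones are disjoint and in monotone
order. Choose an ample class $L_n$ on each $Y_n$.

The $Y_n$ have the same Cox ring $R$. The universal $\G_m^2$-torsor
$T_n\to Y_n$ is the open subscheme of $\Spec R$ where some section of
a positive multiple of $L_n$ does not vanish. Put $X=\bigcup T_n$. This
is a smooth separated scheme, and $X\setminus T_0$ has codimension at
least two.

For $n\ge1$ the class $L_{n-1}$ is not nef on $Y_n$, so it is negative
on a curve $\Gamma\subseteq Y_n$. By monotonicity $L_m\cdot\Gamma<0$
for all $m<n$. The points of $T_n$ over $\Gamma$ therefore lie in no
$T_m$ with $m<n$. So $X$ is not quasi-compact, and
Corollary~\ref{big} applies.
\end{example}

\subsection{Countability}

Let $\mathfrak b$ now denote the \emph{bounding number}: the least size
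of a family of functions $\N\to\N$ that is not eventually dominated by
a single function. One has $\aleph_1\le\mathfrak b\le2^{\aleph_0}$, and
both $\mathfrak b=\aleph_1$ and $\mathfrak b>\aleph_1$ are consistent
with ZFC \cite{Bl}. For a nonempty set $I$, let $L_I$ be the affine
line over a field with one origin for each element of $I$.

\begin{proposition}
The smooth semi-separated surface $X=L_I\times L_{\N}$ is convex. It
has enough flats if and only if $|I|<\mathfrak b$. In particular, for
$|I|=\aleph_1$ the existence of the flat model structure is independent
of ZFC.
\end{proposition}

\begin{proof}
The surface is covered by planes $V_{i,n}$ with coordinates $x,y$ and
origins $o_{i,n}$. The open $D(y)\subseteq V_{i,n}$ depends only on
$i$, and $D(x)\subseteq V_{i,n}$ depends only on $n$. The opens
$L_{I'}\times L_{N'}$, with $I'$ and $N'$ finite, have affine
inclusions. So $X$ is convex.

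Suppose that $|I|\ge\mathfrak b$, and choose a family $(f_i)_{i\in I}$
that is not eventually dominated. Let $M$ be the ideal equal to
$(x,y)^{f_i(n)}$ on $V_{i,n}$. If a flat $F$ surjects onto $M$, lift
$1$ to $s\in F(D(xy))$. Choose $a(i)$ and $b(n)$ so that $x^{a(i)}s$
extends to $D(y)\subseteq V_{i,n}$ and $y^{b(n)}s$ extends to
$D(x)\subseteq V_{i,n}$. Then $x^{a(i)}y^{b(n)}s$ extends to the
punctured plane, and by flatness to $V_{i,n}$. Thus
$f_i(n)\le a(i)+b(n)$ for all $i$ and $n$. So $b(n)+n$ eventually
dominates every $f_i$, a contradiction.

Suppose that $|I|<\mathfrak b$. Let $M$ be any sheaf and let
$s\in M(V_{i_0,n_0})$. For functions $a\colon I\to\N$ and
$b\colon\N\to\N$, let $\mathcal L(a,b)$ be the invertible ideal
generated by $x^{a(i)}y^{b(n)}$ on $V_{i,n}$. Choose $a$ and $b$, with
$a(i_0)=b(n_0)=0$, so that $x^{a(i)}s$ extends over $V_{i,n_0}$ and
$y^{b(n)}s$ extends over $V_{i_0,n}$. These charts overlap only inside
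$V_{i_0,n_0}$. The extensions therefore define a map
$\mathcal L(a,b)\to M$ away from the points $o_{i,n}$ with $i\ne i_0$
and $n\ne n_0$.

The obstruction to extending this map across $o_{i,n}$ lies in the
local cohomology $H^1_{(x,y)}(M(V_{i,n}))$. It is killed by some power
$(x,y)^{f_i(n)}$. Since $|I|<\mathfrak b$, there are functions $a'$ and
$b'$ with $f_i(n)\le a'(i)+b'(n)$ for all $i\ne i_0$ and $n\ne n_0$. We
may take $a'(i_0)=b'(n_0)=0$. The restriction of our map to
$\mathcal L(a+a',b+b')$ then extends to $X$, and its image over
$V_{i_0,n_0}$ contains $s$. So line bundles generate $\Qco(X)$.
\end{proof}

\subsection{Cohomological dimension}

\begin{proposition}\label{charp}
Over $k=\overline{\F}_p$ there is a countably quasi-compact convex
stack $X$, locally of finite type and with affine diagonal, that does
not have enough flats, although all its quasi-compact opens do.
\end{proposition}

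\begin{proof}
Let $H=\G_m\times\G_a$ and $W=\Spec k[t^{\pm1}]\times BH$. For $q=p^n$
with $n\ge1$, let $\rho$ be the translation representation of $\G_a$ on
the space $V$ of polynomials of degree less than $q$. Identify $V$ with
the functions on $\F_q$. Then $\F_q\subseteq\G_a(k)$ permutes the basis
of delta functions simply transitively.

The group $G_n=GL(V)\times\G_a$ acts transitively on $PGL(V)$ by
$(g,a)x=gx\rho(a)^{-1}$. The stabilizer of $1$ is $H$, embedded by
$(z,a)\mapsto(z\rho(a),a)$. Choose a finite-dimensional $G_n$-stable
subspace $E\subseteq k[PGL(V)]$ that contains $1$ and generates the
algebra. Put
\[
T_n=\Spec k[tE],\qquad X_n=[T_n/G_n],
\]
where $k[tE]\subseteq k[PGL(V)][t]$. The open $t\ne0$ of $X_n$ is $W$.
Evaluation at $1\in PGL(V)$ gives an $H$-fixed line in $T_n$, which
passes through the $G_n$-fixed vertex at $t=0$. This line defines a map
$\ell\colon\mathbb A^1\times BH\to X_n$ that is the identity over $W$.

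Glue all the $X_n$ along $W$ to obtain $X$. Since each $W\to X_n$ is
affine, $X$ has affine diagonal. For the same reason each finite union
of the $X_n$ has affine inclusion in $X$, so $X$ is convex. On $X_n$
and on $W$, every sheaf is a quotient of a direct sum of vector bundles
coming from representations. Lemma~\ref{descent}, applied to the finite
\v Cech resolution, shows that finite unions of the $X_n$ have enough
flats. By Lemma~\ref{basic}(2), so do all quasi-compact opens.

Let $\chi$ be the line bundle on $W$ given by the projection
$H\to\G_m$. Extend it to a coherent sheaf on each $X_n$, and glue these
extensions to a sheaf $M$. Suppose that $\varphi\colon F\to M$ is a
surjection with $F$ flat. View $F|_W$ as a $k[t^{\pm1}]$-module with an
action of $H$, and choose $v$ of $\G_m$-weight one with
$\varphi(v)\ne0$. The orbit map $a\mapsto a\cdot v$ of $\G_a$ is a
polynomial, say of degree $e$. Choose $n$ with $q-1>e$. Since
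$\sum_{a\in\F_q}a^i=0$ for $0\le i<q-1$, the vector $v$ is killed by
the norm $\sigma=\sum_{a\in\F_q}[a]\in k[\F_q]$.

Let $P$ be the weight one part of $\ell^*F$. It is a torsion-free
$k[t]$-module with an action of $\F_q$. After multiplying $v$ by a
power of $t$, we may assume $v\in P$. Since $\ell^*M$ is coherent,
$\varphi$ induces an $\F_q$-invariant $k[t]$-linear map
$\psi\colon P\to t^{-c}k[t]$ for some $c$, and $\psi(v)\ne0$.

The quotient $P/tP$ is a representation of $G_n$ on which the scalars
of $GL(V)$ act with weight one. Its weights for the diagonal torus of
$GL(V)$ are functions $w\colon\F_q\to\Z$ with $\sum_a w(a)=1$. The group
$\F_q$ permutes the weight spaces by translation. It acts freely on
these weights, since a nontrivial stabilizer would make $\sum_a w(a)$
divisible by $p$. So $P/tP$ is a free $k[\F_q]$-module. The kernel of
$\sigma$ on it is therefore $J(P/tP)$, where $J$ is the augmentation
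ideal.

Let $K$ be the kernel of $\sigma$ on $P$. Each element of $K$ has the
form $u+tu'$ with $u\in JP$, and $u'\in K$ because $P$ is torsion-free.
As $\psi(JP)=0$, we get $\psi(K)=t\psi(K)$ inside $t^{-c}k[t]$. Hence
$\psi(K)=0$. This contradicts $v\in K$ and $\psi(v)\ne0$.
\end{proof}

\end{document}
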